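\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ha}{\hat a}
\newcommand{\hrho}{\hat\rho}
\newcommand{\hH}{\hat H}
\newcommand{\hJ}{\hat J}
\newcommand{\hL}{\hat L}
\newcommand{\hD}{\hat D}
\newcommand{\hK}{\hat K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sJ}{\mathsf J}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\half}{\tfrac12}
\newcommand{\trc}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lhaf}{\operatorname{lhaf}}

\begin{document}

\title[Photon counting with homodyne detection on linear systems]{Photon counting with simultaneous homodyne detection on a general linear bosonic system: exact state reduction and memory of the count times}
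\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the stochastic master equation of a linear bosonic system that is monitored by photon counters and homodyne detectors at once.
Any number of modes, coherent and parametric pumping, thermal noise, inefficient detection and feedback are allowed, and the initial state is arbitrary.
The conditional evolution is a Gaussian kernel multiplied by a loop hafnian with two indices per count.
Its coefficients follow from a Riccati equation, which is shown never to diverge.
The probability density of the complete record is obtained in the same form.
For constant coefficients we find a necessary and sufficient condition for the count times to drop out of the conditional state, as they do for a freely decaying mode.
When the condition fails, the states reached from a generic initial state with $m$ counts form a set of dimension at least $m$, so that no exact finite-dimensional filter exists.
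The results are applied to free, driven, thermal and parametrically pumped cavities.
\end{abstract}

\section{Introduction}

A photon counter and a homodyne detector probe complementary aspects of light, and when both monitor one source their records are correlated~\cite{carmichael}.
Kuramochi, Watanabe and Ueda~\cite{kwu} found the conditional wave function of such a simultaneous measurement for a single freely decaying mode with ideal detectors.
In their solution the normalized state depends on the counts only through their number.
Here we solve the problem for every linear bosonic system, and we determine for which systems the count times drop out in this way.

Stochastic equations that contain both jump and diffusive noise are well established~\cite{barchielli,emzir,wm}.
What is known about their solutions falls into three groups.

The first concerns diffusive measurements.
Following earlier work on wave functions~\cite{wiseman,jacobs}, Warszawski, Wiseman and Doherty~\cite{wwd} solved the multimode stochastic master equation for arbitrary initial states, with a time-independent quadratic Hamiltonian and linear couplings.
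They explicitly exclude jumps.
Their evolution operator depends on the record through finitely many stochastic integrals.
Sarlette, Elouard and Rouchon~\cite{ser} gave an algebraic criterion for such confinement to a finite-dimensional manifold, again for diffusive measurements, and Emerson~\cite{emerson} found obstructions to it for nonlinear Hamiltonians.

The second group concerns photon counting.
The free mode is solvable~\cite{srinivas,ueda}, and states heralded by counts from Gaussian sources can be calculated~\cite{molmer}.
In a pumped system, however, each count changes the non-Gaussian structure of the state.
Trajectories are then usually computed in a truncated number basis or with a Gaussian approximation~\cite{verstraelen}.

The third group concerns averages over records.
The generating functional of mixed records follows from a tilted master equation~\cite{guilmin}, which for linear systems reduces to a Riccati equation~\cite{kansanen,albarelli}.
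This describes the ensemble, but does not provide a formula for the state conditioned on one record.

We obtain two main results.
The first is the exact conditional state, equations~\eqref{hafnian} and~\eqref{general}, for any number of modes, counters, homodyne detectors and unobserved reservoirs.
It contains the solutions of~\cite{kwu} and~\cite{wwd}, and it remains valid for time-dependent and record-dependent coefficients.
The second is a dichotomy.
Either the commutation relations~\eqref{condition} hold and the count times drop out, or the dimension of the set of conditional evolutions grows at least as fast as the number of counts.

Several of our tools are known.
Jump operators are moved through the no-count evolution in~\cite{kwu}, and the doubling of the modes is used in~\cite{wwd}.
Gaussian kernels in the Bargmann representation~\cite{bargmann} and their relation to loop hafnians are standard in discrete photonic circuits~\cite{quesada,yao}.
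The bound in Appendix~A is a time-dependent form of the contraction property of the oscillator semigroup~\cite{howe,hormander}.

Section~2 defines the model and derives the conditional state, and Section~3 gives the probability laws of the records.
The dichotomy is proved in Section~4.
Section~5 treats four single-mode cavities, and Section~6 concludes.
The Appendices show that the solution is global, unique, positive and normalized.

\section{Simultaneous measurement on a linear system}

\subsection{Setup of the system}

We consider $n$ modes $\ha=(\ha_1,\dots,\ha_n)$ and set $\hbar=1$.
The Hamiltonian $\hH$ is a Hermitian polynomial of degree at most two in $\ha$ and $\ha^\dagger$.
The field is coupled to photon counters by operators $\hJ_\mu$, to homodyne detectors by $\hL_\nu$, and to unobserved reservoirs by $\hD_\sigma$.
These finitely many operators are polynomials of degree at most one.
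All coefficients may depend on time and, predictably, on the earlier records.
We assume only that they are bounded by a deterministic constant on each finite time interval.

A detector of efficiency $\eta$ on a channel $\hat O$ is described by a monitored operator $\sqrt\eta\,\hat O$ and an unobserved one $\sqrt{1-\eta}\,\hat O$.
Heterodyne detection uses two homodyne channels, and a thermal reservoir uses two $\hD$'s.
Dark counts come from an extra counter with constant $\hJ$, whose label is not distinguished from that of the real counter.

Let $Y_\nu(t)$ be the homodyne records.
Between counts the unnormalized state obeys the It\^o equation~\cite{barchielli,wm}
\begin{equation}
d\hrho_t=\cL_0\hrho_t\,dt+\sum_\nu\cC_\nu\hrho_t\,dY_\nu ,\label{sme}
\end{equation}
where
\begin{align*}
\cL_0\hrho&=\hK\hrho+\hrho\hK^\dagger+\sum_\nu\hL_\nu\hrho\hL_\nu^\dagger+\sum_\sigma\hD_\sigma\hrho\hD_\sigma^\dagger,
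\qquad \cC_\nu\hrho=\hL_\nu\hrho+\hrho\hL_\nu^\dagger,\\
\hK&=-i\hH-\half\Big(\sum_\mu\hJ_\mu^\dagger\hJ_\mu+\sum_\nu\hL_\nu^\dagger\hL_\nu+\sum_\sigma\hD_\sigma^\dagger\hD_\sigma\Big).
\end{align*}
A count in detector $\mu$ replaces $\hrho$ by $\cJ_\mu\hrho:=\hJ_\mu\hrho\hJ_\mu^\dagger$.
We write $\hrho_t=\Phi_t\hrho_0$.
The probability of the homodyne records together with counts $\mu_1,\dots,\mu_m$ at times $t_1<\dots<t_m<t$ is $\trc\hrho_t\,dt_1\cdots dt_m$ times the Wiener measure.
By a solution we mean an adapted process that satisfies these equations for every number-state matrix element, and whose Hilbert--Schmidt norm is almost surely bounded on finite intervals.

We represent an operator by its Bargmann function
\[
F_\rho(z)=\bra0e^{z_1\cdot\ha}\hrho\,e^{z_2\cdot\ha^\dagger}\ket0,\qquad z=(z_1,z_2)\in\mathbb C^{2n},
\]
where the dot product is bilinear.
The products $\ha\hrho$, $\ha^\dagger\hrho$, $\hrho\ha^\dagger$ and $\hrho\ha$ correspond to $\partial_{z_1}F$, $z_1F$, $\partial_{z_2}F$ and $z_2F$, respectively.
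The components $F_k$ of $F$ in the basis $z^k/\sqrt{k!}$ are the number-state matrix elements.
Under the bilinear pairing
\begin{equation}
(v,F):=\sum_kv_kF_k=\int\frac{d^{4n}u}{\pi^{2n}}\,e^{-|u|^2}v(\bar u)F(u),\label{pairing}
\end{equation}
the operators $z$ and $\partial:=\partial_z$ are transposes of each other.

The function $e^{u\cdot z}$ represents the coherent dyad $e^{u_1\cdot\ha^\dagger}\ket0\bra0e^{u_2\cdot\ha}$.
We call the solution with this initial value the kernel of $\Phi_t$, and denote it by $G^{(m)}_t(z,u)$ after $m$ counts.

\subsection{State for the no-count process}

We define $\cK:=\cL_0-\half\sum_\nu\cC_\nu^2$, that is,
\begin{equation}
\cK\hrho=\hK'\hrho+\hrho\hK'^\dagger+\sum_\sigma\hD_\sigma\hrho\hD_\sigma^\dagger,\qquad\hK':=\hK-\half\sum_\nu\hL_\nu^2 .\label{defK}
\end{equation}
In the Bargmann representation,
\begin{equation}
\cK=\half z\tp Pz+z\tp Q\partial+\half\partial\tp R\partial+\phi\cdot z+\chi\cdot\partial+k_0,\qquad
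\cC_\nu=x_\nu\cdot\partial+y_\nu\cdot z+c_\nu,\label{coeff}
\end{equation}
with symmetric matrices $P$ and $R$.
We look for the kernel in the form
\begin{equation}
G^{(0)}_t(z,u)=\exp\big[\half z\tp Az+z\tp Bu+\half u\tp Cu+f\cdot z+g\cdot u+h\big],\label{gauss}
\end{equation}
with $A$ and $C$ symmetric.
Initially $B=1$ and all other coefficients vanish.
Putting $b=Az+Bu+f$ and $s_\nu=x_\nu\cdot b+y_\nu\cdot z+c_\nu$, we have for $G=G^{(0)}_t$
\begin{align*}
\cK G/G&=\half z\tp Pz+z\tp Qb+\half b\tp Rb+\half\trc(RA)+\phi\cdot z+\chi\cdot b+k_0,\\
\cC_\nu G/G&=s_\nu,\qquad \cC_\nu^2G/G=s_\nu^2+x_\nu\cdot(Ax_\nu+y_\nu).
\end{align*}
The terms $s_\nu^2$ cancel against the It\^o correction in $dG/G=d\log G+\half(d\log G)^2$.
Comparing powers of $z$ and $u$, we find that \eqref{gauss} solves \eqref{sme} if
\begin{align}
\dot A&=P+QA+AQ\tp+ARA,\qquad\dot B=(Q+AR)B,\qquad\dot C=B\tp RB,\label{riccati}\\
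df&=[(Q+AR)f+\phi+A\chi]\,dt+\sum_\nu(Ax_\nu+y_\nu)\,dY_\nu,\label{df}\\
dg&=B\tp(Rf+\chi)\,dt+\sum_\nu B\tp x_\nu\,dY_\nu,\label{dg}\\
dh&=\half\Big[f\tp Rf+\trc(RA)+2\chi\cdot f+2k_0+\sum_\nu x_\nu\cdot(Ax_\nu+y_\nu)\Big]dt\nonumber\\
&\quad+\sum_\nu(x_\nu\cdot f+c_\nu)\,dY_\nu .\label{dh}
\end{align}
In Appendix~A we show that \eqref{riccati} has a solution for all $t$, even for an unstable system, that $B$ is invertible, and that
\begin{equation}
\|A\|<1,\qquad\|C\|<1,\qquad\left\|\begin{pmatrix}A&B\\B\tp&C\end{pmatrix}\right\|\le1 .\label{bound}
\end{equation}
The solution is $A=V_1U_1^{-1}$, $B=(U_1\tp)^{-1}$, $C=-U_1^{-1}U_2$, where
\begin{equation}
\begin{pmatrix}U_1&U_2\\V_1&V_2\end{pmatrix}=\mathrm T\exp\int_0^t\begin{pmatrix}-Q\tp&-R\\P&Q\end{pmatrix}ds\label{flow}
\end{equation}
and $\mathrm T$ denotes time ordering.
The functions $f$, $g$ and $h$ then follow by integration, since $B$ is the fundamental matrix of \eqref{df}.

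\subsection{State for the $m$-count process}

Consider an operator $\ell=x\cdot\partial+y\cdot z+c$ applied at time $\tau$.
With $A,B,C,f,g$ evaluated at $\tau$, we define
\begin{equation}
p=B^{-1}(Ax+y),\qquad r=B\tp x-Cp,\qquad e=c+x\cdot f-p\cdot g .\label{pre}
\end{equation}
Since $\partial_zG=(Az+Bu+f)G$ and $\partial_uG=(B\tp z+Cu+g)G$, these coefficients satisfy
\begin{equation}
\ell\,G^{(0)}_\tau=\check\ell\,G^{(0)}_\tau,\qquad\check\ell:=p\cdot\partial_u+r\cdot u+e .\label{transfer}
\end{equation}
An operation on the final state is thus exchanged for one on the label $u$ of the initial state.

For the $k$th count, let $\ell_{2k-1}$ be left multiplication by $\hJ_{\mu_k}$ and $\ell_{2k}$ right multiplication by $\hJ_{\mu_k}^\dagger$.
Let $(p_j,r_j,e_j)$ and $\check\ell_j$ be given by \eqref{pre} and \eqref{transfer} at the time of that count.
Then
\begin{equation}
G^{(m)}_t=\check\ell_1\check\ell_2\cdots\check\ell_{2m}\,G^{(0)}_t .\label{product}
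\end{equation}
To see this, note that the $\check\ell_j$ act only on $u$ and stay fixed after their count.
They commute with $\cL_0$ and $\cC_\nu$, so \eqref{product} satisfies \eqref{sme}.
At the next count, $\ell_{2m+1}$ and $\ell_{2m+2}$ pass through all the $\check\ell_j$ and are converted by \eqref{transfer}, which gives \eqref{product} for $m+1$.
Under feedback, $G^{(0)}_t$ is computed with the coefficients realized on the given record, and the argument is unchanged.

The product can be evaluated explicitly.
We have $(G^{(0)}_t)^{-1}\check\ell_jG^{(0)}_t=S_{jj}+p_j\cdot\partial_u$ and $p_j\cdot\partial_uS_{kk}=S_{jk}$ for $j<k$, where
\begin{equation}
\begin{split}
S_{jj}&=p_j\cdot[B(t)\tp z+C(t)u+g(t)]+r_j\cdot u+e_j,\\
S_{jk}&=S_{kj}=p_j\cdot[C(t)p_k+r_k]\qquad(j<k).
\end{split}\label{defS}
\end{equation}
Each $S_{kk}$ is affine in $u$ and survives at most one derivative.
Expanding the product therefore gives
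\begin{equation}
G^{(m)}_t(z,u)=\lhaf(S)\,G^{(0)}_t(z,u).\label{hafnian}
\end{equation}
The loop hafnian $\lhaf(S)$ is the sum over all partitions of $\{1,\dots,2m\}$ into singletons and pairs, with a factor $S_{jj}$ for each singleton and $S_{jk}$ for each pair.

By linearity this solves the equation for finite combinations of coherent dyads.
Appendix~B shows that the solution is unique, completely positive and normalized, and that its continuous extension to all states is given by the same kernel.
We arrive at our first main result.
\emph{For every initial density operator, the conditional state is}
\begin{equation}
F_{\rho_t}(z)=\big(G^{(m)}_t(z,\cdot),F_{\rho_0}\big),\label{general}
\end{equation}
\emph{with the kernel \eqref{hafnian}.}
The pairing converges because $\|C\|<1$.
Transposing the $\check\ell_j$ yields the operator form
\begin{equation}
\Phi_t=\Phi^{(0)}_t\cP,\qquad\cP=\Theta_{t_m}(\ell_{2m})\Theta_{t_m}(\ell_{2m-1})\cdots\Theta_{t_1}(\ell_2)\Theta_{t_1}(\ell_1),\label{opform}
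\end{equation}
where $\Phi_t^{(0)}$ has the kernel \eqref{gauss} and $\Theta_\tau(\ell):=p\cdot z+r\cdot\partial+e$.

Equation~\eqref{opform} is also an exact recursive filter that needs no truncation.
For a Gaussian $\hrho_0$, the function $\cP F_{\rho_0}$ is $F_{\rho_0}$ times a polynomial of degree at most $2m$ in $2n$ variables.
This polynomial is constant between counts, and each count updates its at most $\binom{2m+2n}{2n}$ coefficients.
Once \eqref{riccati}--\eqref{dh} are integrated, a record with $m$ counts thus costs $O(m^{2n+1})$ arithmetic operations for fixed $n$.
Polynomial-times-Gaussian representations are used in a similar way for discrete circuits~\cite{chabaudsim}.

\section{Probability laws of the records}

\subsection{Probability density}

The trace of an operator is $\pi^{-n}\int d^{2n}v\,e^{-|v|^2}F(\bar v,v)$.
Let $X$ be the matrix that exchanges $z_1$ and $z_2$, and put $W=(X-A)^{-1}$, which exists by \eqref{bound}.
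The Gaussian integral of \eqref{gauss} is
\begin{equation}
T^{(0)}_t(u)=\frac{\exp[\half u\tp\tilde Cu+\tilde g\cdot u+h+\half f\tp Wf]}{\sqrt{\det(1-XA)}},\label{T0}
\end{equation}
where $\tilde C=C+B\tp WB$ and $\tilde g=g+B\tp Wf$.
The square root is continued from $A=0$.
The trace commutes with the $\check\ell_j$, so the trace of $G_t^{(m)}$ is
\[
T^{(m)}_t(u)=\lhaf(\tilde S)\,T^{(0)}_t(u),
\]
where $\tilde S$ is \eqref{defS} with $z=0$, $C(t)\to\tilde C$ and $g(t)\to\tilde g$.

For an initial coherent state $\ket\alpha$, the probability density of the complete record is $e^{-|\alpha|^2}T_t^{(m)}(\alpha,\bar\alpha)$.
The density of the positive operator-valued measure is therefore
\begin{equation}
\hat E_t={}:T^{(m)}_t(\ha,\ha^\dagger)\,e^{-\ha^\dagger\cdot\ha}:,\label{povm}
\end{equation}
where the colons denote normal ordering.
This is an identity of forms on the span of the coherent states, and it determines the probability law for every initial state.

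\subsection{Backaction of a count on the homodyne records}

The conditional mean of $dY_\nu/dt$ is $\trc(\cC_\nu\hrho_t)/\trc\hrho_t$.
Its numerator is obtained by appending to $\tilde S$ one more index, which belongs to $\ell=\cC_\nu$ at time $t$.
For an initial coherent state the mean is thus a ratio of loop hafnians of orders $2m+1$ and $2m$.
For example, with continuous coefficients the first count changes it by
\[
\frac{\tilde S_{13}\tilde S_{22}+\tilde S_{23}\tilde S_{11}}{\tilde S_{11}\tilde S_{22}+\tilde S_{12}},
\]
where the indices $1,2$ refer to the count and $3$ to the homodyne detector.
Other conditional moments follow by appending further indices.

\subsection{Generating functional}

In the absence of feedback, we consider
\[
\mathcal M_t[\xi,s]=E\Big[e^{i\sum_\nu\int_0^t\xi_\nu dY_\nu}\prod_ks_{\mu_k}(t_k)\Big]
\]
for bounded real functions $\xi_\nu$ and complex functions $|s_\mu|\le1$.
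It is the trace of $\hrho_0$ evolved with the tilted generator (see~\cite{guilmin} and Appendix~B)
\begin{equation}
\cL_0+\sum_\mu s_\mu\cJ_\mu+\sum_\nu\big(i\xi_\nu\cC_\nu-\half\xi_\nu^2\big).\label{tilted}
\end{equation}
This generator has the form of $\cK$ in \eqref{coeff}.
We solve \eqref{riccati}--\eqref{dh} with its coefficients and with $x_\nu=y_\nu=c_\nu=0$, and form $T_t^{(0)}$ as in \eqref{T0}.
Then
\[
\mathcal M_t[\xi,s]=\trc\big[\hrho_0:T_t^{(0)}(\ha,\ha^\dagger)\,e^{-\ha^\dagger\cdot\ha}:\big].
\]
The reduction to a Riccati equation is known for Gaussian initial operators~\cite{kansanen,albarelli}.
The present form holds for every $\hrho_0$, and Appendix~A guarantees that it is finite for all $t$.

\section{Memory of the count times}

In this section all coefficients are constant.
We ask when the dependence of $\cP$ on the count times reduces to a numerical factor, and how large the set of conditional states is otherwise.

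\subsection{Evolution of the count operators}

For $\ell=x\cdot\partial+y\cdot z+c$, the commutator $M\ell:=[\ell,\cK]$ has the same form, with coefficients
\[
x'=Q\tp x-Ry,\qquad y'=Px-Qy,\qquad c'=x\cdot\phi-y\cdot\chi .
\]
The commutator $[\ell,\cC_\nu]=x\cdot y_\nu-y\cdot x_\nu$ is a number.
Differentiating \eqref{pre} by means of \eqref{riccati}--\eqref{dg} gives
\begin{align*}
\dot p&=B^{-1}(Ax'+y'),\qquad\dot r=B\tp x'-C\dot p,\\
de&=(c'+x'\cdot f-\dot p\cdot g)\,d\tau+\sum_\nu[\ell,\cC_\nu]\,dY_\nu .
\end{align*}
In other words, $d\Theta_\tau(\ell)=\Theta_\tau(M\ell)\,d\tau+\sum_\nu[\ell,\cC_\nu]\,dY_\nu$, whose solution is
\begin{equation}
\Theta_\tau(\ell)=e^{\tau M}\ell+\sum_\nu\int_0^\tau[e^{(\tau-s)M}\ell,\cC_\nu]\,dY_\nu(s).\label{theta}
\end{equation}
Fix one counter $\hJ$.
Let $\sJ$ be left multiplication by $\hJ$, and $\sJ^*$ right multiplication by $\hJ^\dagger$.
From \eqref{defK},
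\begin{equation}
(M\sJ)\hrho=[\hJ,\hK']\hrho+\sum_\sigma[\hJ,\hD_\sigma]\,\hrho\hD_\sigma^\dagger,\qquad[\sJ,\cC_\nu]=[\hJ,\hL_\nu].\label{MJ}
\end{equation}

\subsection{Counters without memory}

We call a counter \emph{memoryless} if, for some complex number $\kappa$,
\begin{equation}
[\hJ,\hK]=\kappa\hJ,\qquad[\hJ,\hL_\nu]=[\hJ,\hD_\sigma]=0\quad\text{for all }\nu,\sigma .\label{condition}
\end{equation}
In this case \eqref{theta} and \eqref{MJ} give $\Theta_\tau(\sJ)=e^{\kappa\tau}\sJ$, and likewise $\Theta_\tau(\sJ^*)=e^{\bar\kappa\tau}\sJ^*$.
If all counters are memoryless,
\begin{equation}
\Phi_t=\exp\Big(2\sum_kt_k\re\kappa_{\mu_k}\Big)\,\Phi_t^{(0)}\cJ_{\mu_m}\cdots\cJ_{\mu_1}.\label{memoryless}
\end{equation}
The second halves of $f$ and $g$ are the complex conjugates of their first halves.
The normalized state therefore depends on the record only through $4n$ real numbers and the sequence of labels $\mu_k$.

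\subsection{Counters with memory}

Suppose now that $\hJ$ violates \eqref{condition}.
Then $\hJ$ is not constant.
Fix $t>0$, $m\ge1$ and a homodyne record, and let all $m$ counts come from this counter.
We show that the resulting operators $\cP$, taken modulo numerical factors, contain a homeomorphic image of the cube $[0,1]^m$.
There are two cases.

\emph{(a) The linear part of $M\sJ$ is not a multiple of that of $\sJ$.}
By \eqref{theta}, the direction of the linear part of $\Theta_\tau(\sJ)$ is a smooth curve in projective space with nonzero velocity at $\tau=0$.
The corresponding curve for $\sJ^*$ starts from a different point, since left and right multiplications involve different variables.
For a small $\delta\in(0,t)$, the first curve is therefore injective on $[0,\delta]$ and the two curves are disjoint there.

The part of $\cP$ of degree $2m$, regarded as a commutative polynomial, is the product of the $2m$ linear parts.
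By unique factorization it determines their directions, and hence the times $t_1<\dots<t_m$ in $(0,\delta)$.
Letting each $t_k$ run over one of $m$ successive disjoint closed intervals gives a continuous injection of the cube.

\emph{(b) $M\sJ=\kappa\sJ+d$ with numbers $\kappa$ and $d$.}
By \eqref{MJ}, the operator $\sum_\sigma[\hJ,\hD_\sigma]\hD_\sigma^\dagger$ must be a number.
Its commutator with $\hJ^\dagger$ is $\sum_\sigma|[\hJ,\hD_\sigma]|^2$, so every $[\hJ,\hD_\sigma]$ vanishes.
Since \eqref{condition} fails, $d$ and the $[\hJ,\hL_\nu]$ cannot all vanish.
Equation~\eqref{theta} becomes
\[
\Theta_\tau(\sJ)=e^{\kappa\tau}\big(\sJ+\lambda(\tau)\big),\qquad
\lambda(\tau)=d\int_0^\tau e^{-\kappa s}ds+\sum_\nu[\hJ,\hL_\nu]\int_0^\tau e^{-\kappa s}dY_\nu(s).
\]
The continuous function $\lambda$ is almost surely nonconstant on $(0,t)$, because either its quadratic variation is nonzero or it is deterministic with nonzero derivative.
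We obtain
\[
\cP\propto\prod_{k=1}^m\big(\sJ+\lambda(t_k)\big)\big(\sJ^*+\overline{\lambda(t_k)}\big).
\]
Here $\sJ$ and $\sJ^*$ commute and are algebraically independent, so $\cP$ determines the unordered values $\lambda(t_k)$.

The real or the imaginary part of $\lambda$ is nonconstant.
By the intermediate value theorem it maps some successive closed intervals $I_1,\dots,I_m\subset(0,t)$ onto disjoint nondegenerate intervals.
The sets $\lambda(I_k)$ are then disjoint, and each contains an arc.
The product of these arcs is mapped continuously and injectively to the classes of $\cP$.

In both cases the injection is a homeomorphism onto its image, because the cube is compact.

We next pass from $\cP$ to the states.
The map $\Phi_t^{(0)}$ is injective on sequences of polynomial growth, by the completeness property in Appendix~B and the invertibility of $B$.
Hence $\cP\mapsto\Phi_t^{(0)}\cP$ is injective.
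The map $\cP\mapsto\hrho_t$ is also injective whenever no nonzero polynomial in $z$ and $\partial$ annihilates $F_{\rho_0}$.

Such initial states are generic.
For polynomials of degree at most $N$, the requirement is that finitely many sequences, each linear in $\hrho_0$, be linearly independent.
This means that some finite minor is nonzero, which is an open condition.
To find one state that satisfies it, choose finitely many distinct points $u_a=(\alpha_a,\bar\alpha_a)$ on which no nonzero polynomial of degree at most $N$ vanishes identically.
They exist because a polynomial vanishing at every $(\alpha,\bar\alpha)$ is zero.
A mixture of the states $\ket{\alpha_a}$ has $F=\sum_ac_ae^{u_a\cdot z}$ with $c_a>0$, and for a normally ordered $\cP$,
\[
\cP(z,\partial)F=\sum_ac_a\cP(z,u_a)\,e^{u_a\cdot z}.
\]
Distinct exponentials are independent over the polynomials, so this vanishes only for $\cP=0$.

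Along the segment from any state to this mixture, the minor is a nonzero polynomial in the mixing weight.
The condition thus holds on a dense open set for each $N$, and by Baire's theorem on a dense $G_\delta$ set for all $N$.
For these states $\hrho_t\neq0$, so all the records used above have nonzero probability density.

This establishes our second main result.
\emph{The count times drop out of the normalized evolution if and only if every counter satisfies \eqref{condition}.
If one counter violates it, then for every $t>0$, every $m\ge1$ and almost every homodyne record, the maps $\Phi_t$ with $m$ counts, modulo normalization, contain a homeomorphic image of $[0,1]^m$.
The same is true of the states $\hrho_t$ for all $\hrho_0$ in a dense $G_\delta$ subset of the density operators.}

An $m$-cube cannot be embedded in a manifold of lower dimension.
Thus the confinement found for diffusive measurements~\cite{wwd,ser} is destroyed by any counter with memory, and no fixed number of real parameters can encode the conditional state continuously and exactly.
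Conversely, \eqref{opform} specifies $\cP$ by $O(nm)$ numbers.
For fixed $n$, linear growth in $m$ is therefore both necessary and sufficient.

\section{Application to typical cavities}

We take one mode with detuning $\omega$, a counter $\hJ=\sqrt{\gamma_1}\ha$ and a homodyne detector $\hL=\sqrt{\gamma_2}\ha$, where $\gamma_1>0$ and $\gamma_2\geq0$.
We write $\Gamma=\gamma_1+\gamma_2$ and $\Lambda=i\omega+\Gamma/2$.
When there is no $\hD$, the kernel factorizes into a left part and its conjugate.
We then give only the left part, which acts on wave functions.

\subsection{Free cavity}

For $\hH=\omega\ha^\dagger\ha$, condition \eqref{condition} holds with $\kappa=-\Lambda$.
We find $A=f=h=0$, $B=e^{-\Lambda t}$ and
\[
C=-\gamma_2\frac{1-e^{-2\Lambda t}}{2\Lambda},\qquad g=\sqrt{\gamma_2}\int_0^te^{-\Lambda s}dY(s).
\]
Equation~\eqref{opform} reduces to the solution of~\cite{kwu},
\[
\ket{\tilde\psi_t}=\gamma_1^{m/2}e^{-\Lambda\sum_kt_k}\,e^{-\Lambda t\ha^\dagger\ha}\,e^{C\ha^2/2+g\ha}\,\ha^m\ket{\psi_0}.
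\]
Inefficient detection and loss at zero temperature add operators $\hD\propto\ha$.
They preserve \eqref{condition}, so the count times still drop out.

\subsection{Driven cavity}

Adding $i(\epsilon\ha^\dagger-\bar\epsilon\ha)$ to $\hH$ gives $[\ha,\hK]=-\Lambda\ha+\epsilon$.
Any nonzero drive therefore leads to case (b).
A count at time $\tau$ inserts the factor
\[
\sqrt{\gamma_1}\,\big[e^{-\Lambda\tau}\ha+\epsilon(1-e^{-\Lambda\tau})/\Lambda\big],
\]
and the count times are stored in the roots of a polynomial in $\ha$.
Coherent initial states are insensitive to these factors.
This shows that the genericity assumption in Section~4 cannot be dropped.

\subsection{Thermal cavity}

A reservoir with coupling $\gamma_3>0$ and mean occupation $\bar n>0$ includes the operator $\hD=\sqrt{\gamma_3\bar n}\,\ha^\dagger$.
By \eqref{MJ}, $M\sJ$ then contains the right multiplication $\hrho\mapsto\sqrt{\gamma_1}\gamma_3\bar n\,\hrho\ha$.
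This is case (a), however low the temperature is.

\subsection{Parametrically pumped cavity}

Let $\hH=\omega\ha^\dagger\ha+\frac{i\epsilon}2(\ha^{\dagger2}-\ha^2)$ with $\epsilon>0$, below or above threshold.
Then $P=\epsilon$, $Q=-\Lambda$ and $R=-(\epsilon+\gamma_2)$.
With $\Omega^2=\Lambda^2+\epsilon(\epsilon+\gamma_2)$, the matrix \eqref{flow} is
\[
\begin{pmatrix}U_1&U_2\\V_1&V_2\end{pmatrix}=\cosh\Omega t\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac{\sinh\Omega t}\Omega\begin{pmatrix}\Lambda&\epsilon+\gamma_2\\\epsilon&-\Lambda\end{pmatrix}.
\]
Hence $A=V_1/U_1$, $B=1/U_1$, $C=-U_2/U_1$, and
\begin{gather*}
f=\frac{\sqrt{\gamma_2}}{U_1(t)}\int_0^tV_1(s)\,dY(s),\qquad g=\frac{\sqrt{\gamma_2}}{U_1(t)}\int_0^tU_1(t-s)\,dY(s),\\
h=\sqrt{\gamma_2}\int_0^tf\,dY-\half\int_0^t[(\epsilon+\gamma_2)f^2+\epsilon A]\,ds .
\end{gather*}
From \eqref{opform} and \eqref{theta}, the conditional wave function is
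\begin{align}
\ket{\tilde\psi_t}&=\gamma_1^{m/2}e^h\,e^{A\ha^{\dagger2}/2+f\ha^\dagger}B^{\ha^\dagger\ha}\,e^{C\ha^2/2+g\ha}\;\hat b(t_m)\cdots\hat b(t_1)\ket{\psi_0},\label{opo}\\
\hat b(\tau)&=V_1(\tau)\ha^\dagger+V_2(\tau)\ha-\sqrt{\gamma_2}\int_0^\tau V_1(\tau-s)\,dY(s).\nonumber
\end{align}
This is again case (a).
Each count now contains a creation operator, and the preceding homodyne record enters the count operator itself.

We finally take the vacuum as the initial state.
The number $\Omega^2$ is real only for $\omega=0$, and is then positive.
Thus $\re\Omega\ne0$ and $V_1(\tau)\ne0$ for $\tau>0$.
The Bargmann function of \eqref{opo} is a Gaussian times a polynomial of degree exactly $m$, whose leading coefficient is proportional to $B^m\prod_kV_1(t_k)$.
The stellar rank~\cite{chabaud}, which is the number of zeros of the Husimi function, therefore equals the number of counts at all times.

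The vacuum does not escape the growth of dimension either.
For $\gamma_2=0$ the state is an injective linear image of the polynomial
\[
(z+v_m\partial)\cdots(z+v_1\partial)\,1,\qquad v_k=V_2(t_k)/V_1(t_k)=(\Omega\coth\Omega t_k-\Lambda)/\epsilon .
\]
The coefficient of $z^{m-2j}$ is a sum over sets of $j$ disjoint pairs of indices, each pair contributing the $v$ of its later index.
For $1\le j\le m/2$, its lexicographically leading monomial is $v_mv_{m-1}\cdots v_{m-j+1}$.
These monomials are multiplicatively independent, so the coefficients are algebraically independent.
Each $v_k$ is a nonconstant analytic function of $t_k$, and hence the Jacobian with respect to the count times generically has rank at least $\lfloor m/2\rfloor$.
Direct photodetection of a parametric oscillator started in the vacuum thus produces a family of states of dimension at least $\lfloor m/2\rfloor$.

\section{Conclusion}

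We have solved the simultaneous measurement of photon counts and homodyne currents for all linear bosonic systems and all initial states.
The homodyne records and the absence of counts produce a Gaussian kernel, while the counts multiply it by a loop hafnian.
The same structure gives the probability density of the record and the backaction of a count on the homodyne output.

The independence of the count times found for the free mode is equivalent to the commutation relations~\eqref{condition}.
It survives loss and inefficient detection, but not a coherent drive, a parametric pump or a nonzero temperature.
In those cases the number of parameters needed for an exact description grows linearly with the number of counts.
This statement concerns exact descriptions; we have not determined how much memory is needed for a prescribed accuracy.

\appendix

\section{Derivation of the bound \eqref{bound}}

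Replacing $z$ by $\bar\zeta$ and $\partial$ by $\zeta$ in the quadratic part of $\cK$ gives
\[
q(\zeta)=\half\bar\zeta\tp P\bar\zeta+\bar\zeta\tp Q\zeta+\half\zeta\tp R\zeta .
\]
For a coupling operator $\hat O$, let $O^{\rm l}$ and $O^{\rm r}$ be the classical values of its linear part at $a=\zeta_1$ and $a=\bar\zeta_2$.
The Hamiltonian contributes only to the imaginary part of $q$, and \eqref{defK} gives
\[
\re q=-\half\sum_\mu\big(|J_\mu^{\rm l}|^2+|J_\mu^{\rm r}|^2\big)-\sum_\nu\big[(\re L_\nu^{\rm l})^2+(\re L_\nu^{\rm r})^2\big]-\half\sum_\sigma|D_\sigma^{\rm l}-D_\sigma^{\rm r}|^2\le0 .
\]
For the generator \eqref{tilted}, each channel contributes $-\half|O^{\rm l}|^2-\half|O^{\rm r}|^2+\re(sO^{\rm l}\overline{O^{\rm r}})$ with $|s|\le1$.
Hence $\re q\le0$ in that case as well.

Consider the linear system that defines \eqref{flow},
\[
\dot\xi=-Q\tp\xi-R\eta,\qquad\dot\eta=P\xi+Q\eta .
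\]
Expanding the two values of $q$, we find
\begin{align}
\frac d{dt}(|\xi|^2-|\eta|^2)&=-2\re\big[\xi\tp Q\bar\xi+\bar\xi\tp R\eta+\bar\eta\tp P\xi+\bar\eta\tp Q\eta\big]\nonumber\\
&=-\re q(\bar\xi+\eta)-\re q\big(i(\bar\xi-\eta)\big)\ge0 .\label{monotone}
\end{align}
As long as the solution of \eqref{riccati} exists, $B$ is invertible, being a fundamental matrix.
Put $\Delta=\eta-A\xi-B\eta(0)$.
Equation~\eqref{riccati} gives $\dot\Delta=(Q+AR)\Delta$, so $\Delta=0$.
It also gives $\frac d{dt}[B\tp\xi+C\eta(0)]=-B\tp R\Delta=0$.
Therefore
\begin{equation}
\begin{pmatrix}\eta(t)\\\xi(0)\end{pmatrix}=\begin{pmatrix}A&B\\B\tp&C\end{pmatrix}\begin{pmatrix}\xi(t)\\\eta(0)\end{pmatrix}.\label{scatter}
\end{equation}
Since $B$ is invertible, $\xi(t)$ and $\eta(0)$ can be prescribed freely.
By \eqref{monotone},
\[
|\eta(t)|^2+|\xi(0)|^2\le|\xi(t)|^2+|\eta(0)|^2,
\]
so the block matrix is a contraction.
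The solution of \eqref{riccati} is thus bounded and exists for all $t$.
The inequalities $A^\dagger A+\bar BB\tp\le1$ and $C^\dagger C+B^\dagger B\le1$ give the strict bounds in \eqref{bound}.
Inserting the two block columns of \eqref{flow} into \eqref{scatter} gives the stated expressions for $A$, $B$ and $C$.

\section{Uniqueness, positivity and normalization}

\emph{Completeness of Gaussians.}
If $\|A\|<1$, a polynomial times $\exp(\half z\tp Az+b\cdot z)$ has exponentially decreasing components.
Suppose that $F$ has components of at most polynomial growth and pairs to zero with $\exp(\half z\tp Az+b\cdot z)$ for all $b$.
Then $F=0$.
Indeed, differentiation in $b$ shows that $F$ pairs to zero with all polynomial multiples of $\exp(\half z\tp Az)$.
This function is proportional to $\mathcal U1$ for a Gaussian unitary $\mathcal U$, so its polynomial multiples include all $\mathcal Uz^k$.
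These are total among rapidly decreasing sequences, because $\mathcal U$ is a homeomorphism of that space.

\emph{Uniqueness.}
Let $F$ be the difference of two solutions on an interval without counts, with $F(t_0)=0$.
We introduce a test function by
\[
dv=\Big[-\cL_0\tp+\sum_\nu(\cC_\nu\tp)^2\Big]v\,dt-\sum_\nu\cC_\nu\tp v\,dY_\nu,\qquad v(t_0)=e^{u\cdot z}.
\]
This is \eqref{sme} with $\cK$ and $\cC_\nu$ replaced by $-\cK\tp$ and $-\cC_\nu\tp$, so it has a solution of the form \eqref{gauss}.
Its Riccati matrix has norm at most $1/2$ for a time $\delta>0$ that depends only on the bound on the coefficients.
During this time $v$ is a semimartingale in the norm $\|(1+z\cdot\partial)v\|$, and $F$ is one in the dual norm.
It\^o's product rule gives
\[
d(v,F)=(dv,F)+(v,dF)-\sum_\nu(\cC_\nu\tp v,\cC_\nu F)\,dt=0 .
\]
Thus $(v,F)=0$ for all $u$.
The matrix $B$ of $v$ is invertible, and completeness gives $F=0$ on $[t_0,t_0+\delta]$.
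Iteration over such intervals and over the counts proves uniqueness.

\emph{Complete positivity.}
Replace the $k$th count by $\hrho\mapsto e^{s_k\hJ}\hrho\,e^{s_k'\hJ^\dagger}$ with $\hJ=\hJ_{\mu_k}$.
This shifts $z$ and multiplies the kernel by one Gaussian factor for each side, leaving $A$ unchanged.
The kernel therefore stays Gaussian, and it obeys the equations of Section~2.2 with $u$ enlarged by $s$ and $s'$.
By uniqueness, $G_t^{(m)}$ is its derivative $\prod_k\partial_{s_k}\partial_{s_k'}$ at $s=s'=0$.

Put $w_1=(z_1,u_1,s)$ and $w_2=(z_2,u_2,s')$.
Since the evolution commutes with $\hrho\mapsto\hrho^\dagger$, the modified kernel has the form
\[
\varphi(w_1)\,\overline{\varphi(\bar w_2)}\,\exp(w_1\tp\Pi w_2)
\]
with $\Pi$ Hermitian and initially zero.
A count changes $\Pi$ by a congruence.
Between counts, we collect the terms bilinear in $w_1$ and $w_2$ that are produced by \eqref{defK}.
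Left multiplication by $\hD_\sigma$ produces a factor whose linear part is $d_\sigma\cdot w_1+d_\sigma'\cdot\Pi w_2$, for some vectors $d_\sigma$ and $d'_\sigma$.
Right multiplication by $\hD_\sigma^\dagger$ produces $\bar d_\sigma\cdot w_2+\bar d_\sigma'\cdot\Pi\tp w_1$.
The bilinear terms from $\hK'$ and $\hK'^\dagger$ are $w_1\tp(N\Pi+\Pi N^\dagger)w_2$ for some matrix $N$.
Hence
\[
\dot\Pi=N\Pi+\Pi N^\dagger+\sum_\sigma\big[d_\sigma d_\sigma^\dagger+(\Pi\bar d_\sigma')(\Pi\bar d_\sigma')^\dagger\big].
\]
The sum is positive semidefinite, so variation of constants gives $\Pi\ge0$.
Expanding $\exp(w_1\tp\Pi w_2)$ and differentiating in $s$ and $s'$, we obtain the Kraus form
\[
G_t^{(m)}=\sum_a\psi_a(z_1,u_1)\overline{\psi_a(\bar z_2,\bar u_2)} .
\]

\emph{Normalization.}
Let $\hrho_0$ be a density operator in the span of the coherent dyads, and let $n_c$ be the number of counters.
We use a reference measure, with expectation $E_0$, under which the $Y_\nu$ are Wiener processes and the counts $N_\mu$ are independent Poisson processes of unit rate.
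The total probability is $E_0Z_t$, where $Z_t=\trc\varrho_t$ and $\varrho_t=e^{n_ct}\hrho_t\geq0$.
With the Lindblad generator $\cL=\cL_0+\sum_\mu\cJ_\mu$,
\begin{equation}
d\varrho=\cL\varrho\,dt+\sum_\nu\cC_\nu\varrho\,dY_\nu+\sum_\mu(\cJ_\mu-1)\varrho\,(dN_\mu-dt).\label{reference}
\end{equation}
Thus $Z$ is a nonnegative local martingale and $E_0Z_t\le1$.

Let $Z'=\trc[(1+\ha^\dagger\cdot\ha)\varrho]$.
The adjoint of $\cL$ maps $\ha^\dagger\cdot\ha$ to a polynomial of degree at most two.
Hence $e^{-ct}Z_t'$ is a nonnegative supermartingale on a given finite interval, for some constant $c$.
Define $\tau_b=\inf\{t:Z_t'>bZ_t\}$.
Up to $\tau_b$, the integrands of $dZ$ are bounded by a constant times $Z$, so Gronwall's inequality shows that the stopped process is a square-integrable martingale.
Consequently
\[
1=E_0Z_{t\wedge\tau_b}\le E_0Z_t+b^{-1}E_0Z'_{t\wedge\tau_b}\le E_0Z_t+e^{ct}Z_0'/b .
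\]
Letting $b\to\infty$ gives $E_0Z_t=1$, and $Z$ is a martingale.

\emph{Arbitrary initial states.}
The span of the coherent dyads is dense in the trace class, and it contains the positive and negative parts of its Hermitian elements.
Positivity and normalization show that $\hrho_0\mapsto\hrho_t$ is a contraction on these elements, from the trace norm to the trace norm integrated over records.
It therefore has a unique continuous extension.
For each record and each $z$, the right-hand side of \eqref{general} is also continuous in $\hrho_0$, since $\|C\|<1$.
Passing to an almost surely convergent subsequence shows that the extension is given by \eqref{general}.

\emph{Tilted generator.}
Multiply $\varrho_t$ by the bounded weight in the definition of $\mathcal M_t$.
By \eqref{reference} and It\^o's rule, the drift of the product is given by \eqref{tilted}.
Every matrix element of the product is bounded by the martingale $Z$, so the remaining local martingales have mean zero.
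The expectation of the product is therefore a bounded solution of the equation generated by \eqref{tilted}.
By the uniqueness argument above, it is the Gaussian solution used in Section~3.3.

\section*{References}
\begin{thebibliography}{99}
\bibitem{carmichael} Carmichael H J, Castro-Beltran H M, Foster G T and Orozco L A 2000 \textit{Phys. Rev. Lett.} \textbf{85} 1855
\bibitem{kwu} Kuramochi Y, Watanabe Y and Ueda M 2012 Simultaneous continuous measurement of photon-counting and homodyne detection on a free photon field, arXiv:1212.0968
\bibitem{barchielli} Barchielli A and Holevo A S 1995 \textit{Stochastic Process. Appl.} \textbf{58} 293
\bibitem{emzir} Emzir M F, Woolley M J and Petersen I R 2015 Quantum filtering for multiple diffusive and Poissonian measurements, arXiv:1503.04887
\bibitem{wm} Wiseman H M and Milburn G J 2010 \textit{Quantum Measurement and Control} (Cambridge University Press)
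\bibitem{wiseman} Wiseman H M 1996 \textit{Quantum Semiclass. Opt.} \textbf{8} 205
\bibitem{jacobs} Jacobs K and Knight P L 1998 \textit{Phys. Rev.} A \textbf{57} 2301
\bibitem{wwd} Warszawski P, Wiseman H M and Doherty A C 2020 Solving quantum trajectories for systems with linear Heisenberg-picture dynamics and Gaussian measurement noise, arXiv:2004.02387
\bibitem{ser} Sarlette A, Elouard C and Rouchon P 2025 Confinement to deterministic manifolds and low-dimensional solution formulas for continuously measured quantum systems, arXiv:2503.08296
\bibitem{emerson} Emerson J 2026 Finite realizations and effective memory in nonlinear quantum filtering, arXiv:2609.09663
\bibitem{srinivas} Srinivas M D and Davies E B 1981 \textit{Opt. Acta} \textbf{28} 981
\bibitem{ueda} Ueda M, Imoto N and Ogawa T 1990 \textit{Phys. Rev.} A \textbf{41} 3891
\bibitem{molmer} M{\o}lmer K 2006 \textit{Phys. Rev.} A \textbf{73} 063804
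\bibitem{verstraelen} Verstraelen W and Wouters M 2018 Gaussian quantum trajectories for the variational simulation of open quantum-optical systems, arXiv:1805.01851
\bibitem{guilmin} Guilmin P, Rouchon P and Tilloy A 2022 Correlation functions for realistic continuous quantum measurement, arXiv:2212.00176
\bibitem{kansanen} Kansanen K S U, Portugal P, Flindt C and Samuelsson P 2025 Photon counting statistics in Gaussian bosonic networks
\bibitem{albarelli} Albarelli F and Genoni M G 2026 Efficient evaluation of fundamental sensitivity limits and full counting statistics for continuously monitored Gaussian quantum systems, arXiv:2602.23304
\bibitem{bargmann} Bargmann V 1961 \textit{Commun. Pure Appl. Math.} \textbf{14} 187
\bibitem{quesada} Quesada N 2018 Franck-Condon factors by counting perfect matchings of graphs with loops, arXiv:1811.09597
\bibitem{yao} Yao Y, Miatto F and Quesada N 2022 Riemannian optimization of photonic quantum circuits in phase and Fock space, arXiv:2209.06069
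\bibitem{howe} Howe R 1988 \textit{Proc. Symp. Pure Math.} \textbf{48} 61
\bibitem{hormander} H\"ormander L 1995 \textit{Math. Z.} \textbf{219} 413
\bibitem{chabaudsim} Chabaud U, Ferrini G, Grosshans F and Markham D 2021 \textit{Phys. Rev. Research} \textbf{3} 033018
\bibitem{chabaud} Chabaud U, Markham D and Grosshans F 2020 \textit{Phys. Rev. Lett.} \textbf{124} 063605
\end{thebibliography}
\end{document}
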